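\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}^2}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\St}{\tilde S}
\newcommand{\Gt}{\tilde\Gamma}
\newcommand{\Gs}{\Gamma^{\square}}

\begin{document}

\title[Steinitz and Stoker type theorems in anti-de Sitter space]{Steinitz and Stoker type theorems for flippable tilings and anti-de Sitter polyhedral surfaces}
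\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all the convex equivariant polyhedral surfaces of genus $g\geq 2$ with given combinatorics in the 3-dimensional anti-de Sitter space or, equivalently, all the flippable tilings of hyperbolic surfaces with a given incidence graph. They exist exactly when the lifted graph is simple and 3-connected. They are then freely parameterized by the left hyperbolic metric and by the ratios of dihedral angle to length along the edges. The realization space is therefore an open ball, as Fillastre and Schlenker expected. We also prove a global theorem of Stoker type: the left metric and the dihedral angles determine the surface, and so do the left metric and the edge lengths. Finally, each weighted graph defines a symplectomorphism of Teichm\"uller space, as a measured lamination does through its earthquake. The proofs rest on a monotonicity formula and on a version of Tutte's embedding theorem for tilings.
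\end{abstract}

\maketitle

\section{Introduction}

This paper is about the convex polyhedral surfaces of the anti-de Sitter space $AdS_3$ which are invariant under a surface group, and about what can be said of them once their combinatorics is fixed. Two classical questions serve as a guide. The first is to describe all the polyhedra with given combinatorics. In Euclidean space it is answered by the theorem of Steinitz: a simple planar graph is the 1-skeleton of a convex polyhedron exactly when it is 3-connected, and its realizations, up to isometry, then form a cell \cite{SR,RG}. The second, raised by Stoker \cite{Sto}, is to what extent a convex polyhedron is determined by its dihedral angles.

Fillastre and Schlenker \cite{FS} found that equivariant polyhedral surfaces in $AdS_3$ can be traded for 2-dimensional objects, the flippable tilings of hyperbolic surfaces. They showed that the tilings with given 3-connected combinatorics form a non-empty manifold. They expected this manifold to be a ball, and pointed out that what was missing was a Steinitz theorem in higher genus \cite[Section 1.2]{FS}. Our main result is such a theorem, with explicit global coordinates. The same method answers Stoker's question in this setting.

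A further motivation comes from earthquakes, which Mess \cite{Mess} related to pleated surfaces in $AdS_3$, and of which flippable tilings were meant to be a polyhedral version. A measured lamination can be laid on every hyperbolic surface, so it defines a transformation of the whole Teichm\"uller space. A flippable tiling, on the other hand, belongs to one metric and only moves that metric. We will see that the polyhedral counterpart of a measured lamination is a weighted graph.

\subsection{Definitions, the flip}

In all the paper $S$ is a closed oriented surface of genus $g\geq 2$, $\St$ is its universal cover and $\cT$ is its Teichm\"uller space. The following notion is from \cite{FS}.

\begin{defi}\label{df:tiling}
A \emph{right flippable tiling} of a hyperbolic surface $(S,h)$ is a locally finite tiling of its universal cover $\HH$ by black and white compact convex polygons, with angles less than $\pi$, together with a family of segments called \emph{edges}. Both are invariant under $\pi_1S$, and each side of a tile belongs to exactly one edge. Each edge $e$, with either orientation, consists
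\begin{itemize}
\item on its left, of a black side followed by a white side,
\item on its right, of a white side followed by a black side.
\end{itemize}
The two white sides have the same length $\ell_e$, and the two black sides have the same length $\theta_e$. The \emph{weight} of $e$ is $w_e=\theta_e/\ell_e$. \emph{Left} flippable tilings are defined by exchanging left and right.
\end{defi}

The \emph{incidence graph} of a tiling has one vertex in each black tile, and one edge for each edge of the tiling, joining the two black tiles along it. Its faces correspond to the white tiles. Exchanging the colors turns a right tiling into a left tiling, replaces the incidence graph by its dual and replaces each weight by its inverse. So everything we say of right tilings also holds for left tilings.

By \cite[Theorem H1]{FS}, a right flippable tiling of $(S,h)$ can be \emph{flipped}. This means that there is a unique hyperbolic metric $h'$ carrying a left flippable tiling with the same incidence graph, whose tiles are obtained from the corresponding original tiles by orientation-preserving isometries respecting the edges. Left tilings can be flipped too, and the two operations are inverse to each other.

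\subsection{Moduli spaces with fixed combinatorics}

Let $\Gamma$ be the 1-skeleton of a cell decomposition of $S$, with sets of vertices, edges and faces $V$, $E$ and $F$. Let $\Gt$ be its lift to $\St$.

\begin{defi}
The graph $\Gamma$ is \emph{polyhedral} if $\Gt$ has no loop and no multiple edge, and remains connected when at most two vertices are removed. We denote by $\cR(\Gamma)$ the space of hyperbolic metrics on $S$ endowed with a right flippable tiling with incidence graph $\Gamma$, considered up to isotopy.
\end{defi}

This is the space called $\cT^{r,-1}_{S,n}(\Gamma)$ in \cite{FS}. Its topology is given by the holonomy of the metric and the positions of the vertices of the tiles, see Section \ref{ssc:aligned}.

\begin{main}\label{tm:steinitz}
With those notations:
\begin{enumerate}
\item $\cR(\Gamma)$ is non-empty if and only if $\Gamma$ is polyhedral.
\item In that case $\cR(\Gamma)$ is a real-analytic manifold, and the map
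$$ (h,w):\cR(\Gamma)\longrightarrow \cT\times \R_{>0}^E $$
given by the metric and the weights is a real-analytic diffeomorphism.
\end{enumerate}
In particular $\cR(\Gamma)$ is an open ball of dimension $6g-6+|E|$.
\end{main}

Thus every polyhedral graph is realized on \emph{every} hyperbolic surface, and the weights are subject to no constraint at all. The linear relation $\theta_e=w_e\ell_e$ can in fact be replaced by any increasing one.

\begin{main}\label{tm:laws}
Let $\Gamma$ be polyhedral, let $h\in\cT$, and for each $e\in E$ let $\phi_e$ be a homeomorphism of $[0,\infty)$. There is a unique right flippable tiling of $(S,h)$ with incidence graph $\Gamma$ such that $\theta_e=\phi_e(\ell_e)$ for all $e\in E$.
\end{main}

Both statements are proved in Section \ref{sc:steinitz}.

\subsection{Parameterization by the lengths of the sides}

The uniqueness in Theorem \ref{tm:laws} comes from an inequality between any two tilings of the same surface.

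\begin{main}\label{tm:stoker}
Let $\Gamma$ be polyhedral.
\begin{enumerate}
\item Consider two distinct elements of $\cR(\Gamma)$ over the same point of $\cT$, with side lengths $(\ell,\theta)$ and $(\bar\ell,\bar\theta)$. Then
$$ \sum_{e\in E}(\ell_e-\bar\ell_e)(\theta_e-\bar\theta_e)<0~. $$
\item For any partition $E=E_1\sqcup E_2$, the map $\big(h,(\ell_e)_{e\in E_1},(\theta_e)_{e\in E_2}\big)$ is a real-analytic diffeomorphism from $\cR(\Gamma)$ onto an open subset of $\cT\times\R^E$.
\end{enumerate}
\end{main}

The first point is proved in Section \ref{sc:monotone}, the second in Section \ref{ssc:proofC}.

\subsection{Flipping with fixed weights}

Let $\Gamma$ be polyhedral and let $w\in\R_{>0}^E$. By Theorem \ref{tm:steinitz} each $h\in\cT$ carries a unique right tiling with incidence graph $\Gamma$ and weights $w$. We call $\cF_{\Gamma,w}(h)$ the metric obtained by flipping it.

\begin{main}\label{tm:flip}
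The map $\cF_{\Gamma,w}$ is a real-analytic diffeomorphism of $\cT$ which preserves the Weil--Petersson symplectic form. Its inverse is $\cF_{\Gamma^*,1/w}$, where $\Gamma^*$ is the dual graph.
\end{main}

The proof is in Section \ref{sc:flip}. Earthquakes are symplectomorphisms too, and so are the landslides of \cite{BMS}, which are related to smooth surfaces of constant curvature in $AdS_3$. Any two hyperbolic metrics are related by a flip \cite[Theorem 1.5]{FS}, so any point of $\cT$ is sent to any other by one of the maps $\cF_{\Gamma,w}$.

\subsection{Consequences for polyhedral surfaces}

Let $\cP(\Gamma)$ be the space of convex space-like equivariant polyhedral embeddings of $S$ in $AdS_3$ with combinatorics $\Gamma$. We take them convex in a fixed time direction, and consider them up to the identity component of the isometry group. The holonomy of such a surface is a pair of Fuchsian representations \cite{Mess}, which define its \emph{left} and \emph{right metrics}.

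According to \cite[Sections 3.5 and 3.6]{FS}, $\cP(\Gamma)$ is homeomorphic to $\cR(\Gamma)$. The white tiles are isometric to the faces and the black tiles to the polar links of the vertices, so that $\ell_e$ is the length of the edge $e$ and $\theta_e$ is its exterior dihedral angle. The metrics $h$ and $h'$ are the left and right metrics, in an order which depends on conventions. Theorems \ref{tm:steinitz} and \ref{tm:stoker} therefore translate as follows.

\begin{maincor}
The space $\cP(\Gamma)$ is non-empty if and only if $\Gamma$ is polyhedral. In that case:
\begin{enumerate}
\item The left metric and the ratios of the dihedral angles to the edge lengths define a homeomorphism from $\cP(\Gamma)$ to $\cT\times\R_{>0}^E$.
\item Two surfaces in $\cP(\Gamma)$ with the same left metric and the same dihedral angles are congruent. This remains true if, on any set of edges, the lengths are prescribed instead of the angles.
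\end{enumerate}
The same holds with the right metric in place of the left metric.
\end{maincor}

The left metric cannot be omitted in (2): by Theorem \ref{tm:stoker}, the surfaces with given dihedral angles form a manifold of dimension $6g-6$ as soon as there is one.

\subsection{Remarks about related results and other geometries}

The closest earlier results concern geodesic graphs. Tutte's embedding theorem \cite{Tut} was extended to triangulations of negatively curved surfaces by Colin de Verdi\`ere \cite{CdV}, see also \cite{HS}. It was extended to non-symmetric weights by Luo, Wu and Zhu \cite{LWZ}, and to graphs with a 3-connected lift by Luo and Luo \cite{LL}. A geodesic graph with an equilibrium stress corresponds to an equivariant polyhedral surface in Minkowski space, see \cite{FSe,Lam}. Those results therefore concern the flat analog of Theorem \ref{tm:steinitz}, in the same way as Tutte's theorem leads to that of Steinitz in \cite{RG}.

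This correspondence, of Maxwell--Cremona type, needs a point or a plane of projective space fixed by the holonomy. There is none for a non-Fuchsian surface in $AdS_3$, and we use the flippable tiling as a substitute. Its edges form a T-graph in the sense of Kenyon and Sheffield \cite{KS}, who made use of the fact that each vertex of such a graph is a barycenter of the endpoints of a segment. The theorems just quoted do not apply to this kind of equilibrium, but two of their ideas reappear in Section \ref{sc:tutte}: Tutte's use of the graph $K_{3,3}$, and the use of the Gauss--Bonnet formula in \cite{CdV,HS}.

As for Stoker's question, the dihedral angles are local coordinates on spaces of hyperbolic polyhedra \cite{MM,Mon,Wei}, while they do not determine spherical polyhedra \cite{Sch}. In anti-de Sitter geometry, other data have been prescribed recently. Prosanov \cite{Pro} realizes any hyperbolic metric with cone angles larger than $2\pi$ on a convex surface with given left metric, uniquely when the cone metric is small. Prosanov, Schlenker and Smith \cite{PSS} prove Mess' conjecture on the bending laminations of the convex core. In Theorem \ref{tm:stoker} the combinatorics is fixed, but only one number is prescribed on each edge, and nothing is assumed on the shapes of the faces or of the links.

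Our arguments use the product structure of the isometry group of $AdS_3$, and they treat one surface at a time. They do not answer the following.

\begin{ques}
Is the space of locally convex equivariant polyhedral surfaces in hyperbolic 3-space, with given polyhedral combinatorics, a ball? Is this true for anti-de Sitter manifolds with two convex polyhedral boundary components?
\end{ques}

\section{Some combinatorics of corners}

In a polyhedral graph, as in the incidence graph of a tiling, each vertex has degree at least 3 and each face has at least 3 sides. We assume from now on that $\Gamma$ has those two properties.

\subsection{Inner and outer corners}

A \emph{corner} of $\Gt$ is a sector between two consecutive half-edges at a vertex. It belongs to one vertex and to one face. There are $2|E|$ corners modulo $\pi_1S$. Let $e$ be an edge, oriented from $v$ to $v'$, with the face $f$ on its left and the face $f'$ on its right. We name its four corners
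$$ c_1=(v,f')~,\quad c_2=(v,f)~,\quad c_3=(v',f')~,\quad c_4=(v',f)~. $$
We say that $c_1,c_4$ are the \emph{outer} corners of $e$ and that $c_2,c_3$ are its \emph{inner} corners. This does not depend on the orientation, since reversing it exchanges $c_1$ with $c_4$ and $c_2$ with $c_3$.

A corner lies to the right of one of the two half-edges bounding it, and to the left of the other. So \emph{each corner is outer for exactly one edge and inner for exactly one edge}. Hence any $\pi_1S$-invariant function $D$ on the corners satisfies
\begin{equation}\label{eq:sum}
\sum_{e\in E}\big(D(c_1)+D(c_4)-D(c_2)-D(c_3)\big)=0~.
\end{equation}

Two edges are \emph{adjacent} if they share a corner. Any two edges are joined by a chain of adjacent edges.

Let $\Gs$ be the cell decomposition of $\St$ obtained by thickening each vertex of $\Gt$ into a polygon and each edge $e$ into a quadrilateral $Q_e$. Its vertices are the corners. Its 2-cells are the $Q_e$, together with one polygon for each vertex and one for each face of $\Gt$. The vertices of $Q_e$ are $c_1,c_3,c_4,c_2$ in counterclockwise order, so each inner corner of $e$ is a neighbor in $\Gs$ of both outer corners.

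\subsection{Exits of a set of edges}

Let $\Omega$ be a set of edges. A corner is an \emph{exit} of $\Omega$ if it is outer for an edge in $\Omega$ and inner for an edge not in $\Omega$. It is an \emph{entrance} in the opposite situation. Each edge has two corners of each kind, so a finite set of edges has as many entrances as exits. This holds in $\Gt$ and in its quotient by any subgroup of $\pi_1S$.

\begin{lemma}\label{lm:exits}
The graph $\Gamma$ is polyhedral if and only if every finite set of at least two edges of $\Gt$ has at least three exits.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is polyhedral, and let $\Omega$ be a finite set with at most two exits. At most four corners lie between an edge in $\Omega$ and an edge not in $\Omega$. Let $W$ be the set of vertices meeting edges of both kinds. Each of them carries at least two of those corners, so $|W|\leq 2$. If an endpoint of an edge of $\Omega$ were not in $W$, its component in $\Gt\setminus W$ would consist of vertices having all their edges in $\Omega$, and would be finite. This is impossible since $\Gt\setminus W$ is connected and infinite. So all edges of $\Omega$ have their endpoints in $W$, and there is at most one such edge.

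Suppose now that $\Gamma$ is not polyhedral. We choose a finite connected subgraph $H$ of $\Gt$ as follows. If there is a loop or a double edge, we take it as $H$. Otherwise a set $W$ of at most two vertices disconnects $\Gt$. Since $\Gt$ has one end, $\Gt\setminus W$ has a finite component, and $H$ is the union of this component with the edges joining it to $W$. In all cases at most two vertices of $H$ meet edges not in $H$, and removing one of those points leaves $H$ connected.

Each of those vertices therefore has at most one sector of $H$ in the unbounded component of $\St\setminus H$, since otherwise a closed curve through the vertex would separate the rest of $H$. Let $\Omega$ be the set of edges which are in $H$ or in a bounded component of $\St\setminus H$. It has at least two elements, by our assumption on degrees and faces. At most four corners lie between $\Omega$ and its complement, so $\Omega$ has at most two exits.
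\end{proof}

\subsection{Tilings as aligned maps}\label{ssc:aligned}

Let $\rho$ be the holonomy representation of a hyperbolic metric on $S$. We call $\cX_\rho$ the space of $\rho$-equivariant maps from the set of corners of $\Gt$ to $\HH$. The pairs $(\rho,p)$ with $p\in\cX_\rho$, up to conjugation, form a real-analytic manifold $\cX$, which is a bundle over $\cT$ with fiber $(\HH)^{2|E|}$.

\begin{defi}
A map $p\in\cX_\rho$ is \emph{aligned} if for each edge $e$ there are numbers $\ell_e,\theta_e\geq0$ and a unit speed geodesic $\gamma_e$ such that
\begin{equation}\label{eq:aligned}
p(c_1)=\gamma_e(0)~,\quad p(c_2)=\gamma_e(\theta_e)~,\quad p(c_3)=\gamma_e(\ell_e)~,\quad p(c_4)=\gamma_e(\ell_e+\theta_e)~.
\end{equation}
We denote by $s_e$ the segment $[p(c_1),p(c_4)]$.
\end{defi}

Consider an element of $\cR(\Gamma)$. An automorphism of the cell decomposition $\Gamma$ which is isotopic to the identity is trivial, because it is induced by a homeomorphism of finite order and $g\geq 2$. So the tiles and the edges are labelled without ambiguity by the cells of $\Gt$.

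On each side of an edge of the tiling there is a point where a black and a white tile meet, with supplementary angles. The other sides of those two tiles at this point lie on a second edge, which ends there by Definition \ref{df:tiling}. Such points correspond to the corners of $\Gt$, and we obtain an aligned map $p$ which determines the tiling. It satisfies:
\begin{equation}\label{eq:transverse}
\text{all the $\ell_e$ and $\theta_e$ are positive, and the segments of adjacent edges are transverse.}
\end{equation}
In this way $\cR(\Gamma)$ is a subset of $\cX$, and its topology is the induced one.

Conversely, let $p$ be aligned. Suppose that the corners of each vertex, and those of each face, are sent to the vertices of a convex polygon in counterclockwise order, and that those polygons tile $\HH$. Paint the first ones black and the others white. By \eqref{eq:aligned} we get a right flippable tiling with edges $s_e$. Its incidence graph is the image of $\Gt$ by an equivariant homeomorphism, so it defines an element of $\cR(\Gamma)$. We then say that $p$ \emph{is a tiling}.

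\begin{lemma}\label{lm:necessary}
If $\cR(\Gamma)$ is non-empty then $\Gamma$ is polyhedral.
\end{lemma}

\begin{proof}
Let $p$ be a tiling and let $\Omega$ be a finite set of at least two edges. If no two of them are adjacent, all their outer corners are exits. Otherwise, by \eqref{eq:transverse}, the convex hull of the segments $s_e$, $e\in\Omega$, has at least three extreme points. Each of them is the image of an outer corner of an edge of $\Omega$. This corner is not inner for an edge of $\Omega$, since inner corners are sent to the interiors of the segments. So $\Omega$ has at least three exits, and Lemma \ref{lm:exits} applies.
\end{proof}

\section{A monotonicity formula}\label{sc:monotone}

The idea of this section is to apply \eqref{eq:sum} to the squared distance between two tilings.

\subsection{The distance between two geodesics}

\begin{lemma}\label{lm:hessian}
Let $\gamma,\bar\gamma$ be unit speed geodesics of $\HH$, and let $f(s,t)=\frac12 d(\gamma(s),\bar\gamma(t))^2$. Then $f$ is smooth and
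$$ f_{ss}\geq 1~,\qquad f_{tt}\geq 1~,\qquad f_{st}\geq -1~. $$
If $f_{ss}(s,t)=1$ then $\gamma$ passes through $\bar\gamma(t)$.
\end{lemma}

\begin{proof}
Let $d$ be the distance between $\gamma(s)$ and $\bar\gamma(t)$. If $d=0$, then $f_{ss}=f_{tt}=1$ and $-f_{st}$ is the scalar product of the two unit tangent vectors. If $d>0$, let $\alpha$ and $\bar\alpha$ be the oriented angles of $\gamma$ and $\bar\gamma$ with the geodesic going from $\gamma(s)$ to $\bar\gamma(t)$. The second variation formula gives
$$ f_{ss}=\cos^2\alpha+d\coth d\,\sin^2\alpha~,\qquad f_{st}=-\cos\alpha\cos\bar\alpha-\frac{d}{\sinh d}\sin\alpha\sin\bar\alpha~, $$
and similarly for $f_{tt}$. The result follows since $d\coth d>1>d/\sinh d$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:stoker}, point (1)}

The two tilings are given by aligned maps $p,\bar p\in\cX_\rho$, for the same $\rho$. The function $D(c)=\frac12d(p(c),\bar p(c))^2$ is invariant under $\pi_1S$. For an edge $e$, let $f$ be the function associated by Lemma \ref{lm:hessian} to $\gamma_e$ and $\bar\gamma_e$, and set
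$$ G(x,y)=f(x\ell_e+y\theta_e,\ x\bar\ell_e+y\bar\theta_e)~,\qquad (x,y)\in[0,1]^2~. $$
By \eqref{eq:aligned} the values of $G$ at the vertices of the square are the $D(c_i)$, and
$$ D(c_1)+D(c_4)-D(c_2)-D(c_3)=\int_0^1\!\!\int_0^1 G_{xy}\,dx\,dy~. $$
Since all the lengths are positive, Lemma \ref{lm:hessian} shows that
$$ G_{xy}=\ell_e\theta_e f_{ss}+\bar\ell_e\bar\theta_e f_{tt}+(\ell_e\bar\theta_e+\bar\ell_e\theta_e)f_{st}\ \geq\ (\ell_e-\bar\ell_e)(\theta_e-\bar\theta_e)~. $$
Summing over $E$ and using \eqref{eq:sum}, we find that $\sum_e(\ell_e-\bar\ell_e)(\theta_e-\bar\theta_e)\leq 0$.

If equality holds then, for each edge, $f_{ss}=1$ at all points of the closed square, and in particular at its vertices. So $\gamma_e$ passes through $\bar p(c)$ for each corner $c$ of $e$. The two edges of a corner $c$ have transverse geodesics, which meet only at $p(c)$. Hence $\bar p=p$. \qed

\subsection{The infinitesimal version}

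Let $p\in\cX_\rho$ be a tiling. A tangent vector $u$ to $\cX_\rho$ at $p$ is an equivariant family of vectors $u(c)\in T_{p(c)}\HH$. We say that $u$ is \emph{aligned} if it satisfies the linearization of \eqref{eq:aligned}. This means that for each edge $e$:
\begin{itemize}
\item the components of $u(c_1),\dots,u(c_4)$ along $\gamma_e$ are of the form $a_e$, $a_e+\dot\theta_e$, $a_e+\dot\ell_e$, $a_e+\dot\ell_e+\dot\theta_e$,
\item their normal components are the values at $0,\theta_e,\ell_e,\ell_e+\theta_e$ of a solution $b_e$ of $b''=b$.
\end{itemize}

\begin{lemma}\label{lm:infinitesimal}
If $u$ is aligned and non-zero then $\sum_{e\in E}\dot\ell_e\dot\theta_e<0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:sum} to $D(c)=\frac12\|u(c)\|^2$. The tangential components contribute $\dot\ell_e\dot\theta_e$ to the term of the edge $e$. As $(b_e^2/2)''=b_e^2+b_e'^2$, we obtain
$$ \sum_{e\in E}\dot\ell_e\dot\theta_e=-\sum_{e\in E}\int_0^{\ell_e}\!\!\int_0^{\theta_e}\big(b_e^2+b_e'^2\big)(x+y)\,dy\,dx~. $$
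If the right-hand side vanishes then all the $b_e$ vanish. Each $u(c)$ is then tangent to two transverse geodesics, so it is zero.
\end{proof}

\section{A Tutte type result}\label{sc:tutte}

We now show that alignment alone forces convexity and embeddedness.

\begin{prop}\label{pr:tutte}
Let $\Gamma$ be polyhedral and let $p\in\cX_\rho$ be aligned. Suppose that for each edge $e$ the numbers $\ell_e$ and $\theta_e$ are either both positive or both zero. Then $p$ is a tiling.
\end{prop}

The hypotheses of the proposition are in force in the whole section. An edge is \emph{collapsed} if $\ell_e=\theta_e=0$. If $e$ is not collapsed, its inner corners are sent to the interior of $s_e$. Since $p$ is equivariant, each compact subset of $\HH$ contains the images of finitely many corners, and there is $r>0$ such that each point of $\HH$ is within distance $r$ of the image of $p$. In particular $p$ is not constant, so some edge is not collapsed.

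\subsection{The two sides of a line}

\begin{lemma}\label{lm:halfplane}
The corners which $p$ sends to a given open half-plane span a connected subgraph of $\Gs$.
\end{lemma}

\begin{proof}
Let $L$ be the boundary of the half-plane, and let $u$ be the hyperbolic sine of the signed distance to $L$, positive on the half-plane. We write $u(c)$ for $u(p(c))$, and call $c$ positive if $u(c)>0$.

We first show that a positive corner $c$ is joined, through positive corners, to corners where $u$ is arbitrarily large. Let $e$ be the edge for which $c$ is inner. Suppose that $e$ is not collapsed. Since $u''=u$ along geodesics,
$$ u(c)=\frac{\sinh y}{\sinh(x+y)}\,u(c_1)+\frac{\sinh x}{\sinh(x+y)}\,u(c_4)~, $$
where $\{x,y\}=\{\ell_e,\theta_e\}$. The two coefficients are positive and their sum is at most $1-\delta$, where $\delta>0$ can be taken independent of $e$ because $E$ is finite. So $c$ has a neighbor in $\Gs$ where $u\geq u(c)/(1-\delta)$.

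Suppose that $e$ is collapsed. Write $e\to e'$ when an outer corner of $e$ is inner for $e'$. In the finite graph $\Gamma$, the set of edges which can be reached from $e$ by following arrows has no exit. So it has no entrance, and it is all of $E$. Follow a sequence of arrows from $e$ up to the first edge which is not collapsed, and lift it to $\Gt$. This gives a path in $\Gs$, along which $p$ is constant, from $c$ to an inner corner of an edge which is not collapsed. We are back to the previous case, and the claim follows by iteration.

It remains to join two positive corners which are far from $L$. There are finitely many orbits of pairs of corners $c,c'$ with $d(p(c),p(c'))\leq 2r+1$. So there is $r'$ such that any such pair is joined by a path in $\Gs$ whose corners are sent within distance $r'$ of $p(c)$. The points of the half-plane at distance more than $r+r'$ from $L$ form a connected region. Given two corners sent to this region, join their images by a sequence of points of the region, with steps at most $1$. Replace each intermediate point by a corner whose image is within distance $r$ of it. Consecutive corners are then joined by paths of positive corners.
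\end{proof}

\subsection{Non-degeneracy}

\begin{lemma}\label{lm:nondegenerate}
The map $p$ satisfies \eqref{eq:transverse}.
\end{lemma}

\begin{proof}
Let $e_0$ be an edge which is not collapsed, and let $L$ be the line containing $s_{e_0}$. Consider the edges $e$, collapsed or not, such that $s_e\subset L$. Let $\Omega$ be the connected component of $e_0$ in this set, for the adjacency relation. We will prove that $\Omega=\{e_0\}$.

\emph{The set $\Omega$ has at most two exits.} Let $U^+$ and $U^-$ be the sets of corners sent to the two open half-planes bounded by $L$. An exit $c$ is an inner corner of an edge $e$ with $p(c)\in L$ and $s_e\not\subset L$. So $e$ is not collapsed, and the endpoints of $s_e$ are on opposite sides of $L$. Therefore $c$ has a neighbor in $U^+$ and a neighbor in $U^-$.

Add to the 1-skeleton of $\Gs$ a vertex at the center of each quadrilateral $Q_e$, joined to its four corners. The graph remains planar. Let $Z$ consist of the centers of the $Q_e$ for $e\in\Omega$, and of the corners shared by two edges of $\Omega$. The sets $Z$, $U^+$ and $U^-$ are disjoint and contain no exit. Each of them spans a connected subgraph, by the definition of $\Omega$ and by Lemma \ref{lm:halfplane}, and each exit has a neighbor in each of them. Three exits would thus give a $K_{3,3}$ minor in a planar graph, which is impossible.

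\emph{The set $\Omega$ is finite.} Let $\Lambda$ be its stabilizer in $\pi_1S$. If $e\in\Omega$ is not collapsed and $\sigma e\in\Omega$ for some $\sigma\in\pi_1S$, then $\rho(\sigma)$ preserves $L$, so that $\sigma\in\Lambda$. Hence the edges of $\Omega$ which are not collapsed form finitely many $\Lambda$-orbits. Each collapsed edge of $\Omega$ is joined to one of them by a chain of collapsed edges, so it is sent to the image of one of its four corners. As $p$ is finite-to-one, $\Omega/\Lambda$ is finite.

If $\Lambda$ is not trivial, it is infinite and acts freely on the exits, so there is no exit. Counting in $\Gt/\Lambda$, we see that there is no entrance either. Then $\Omega$ contains all the edges and the image of $p$ lies in $L$, which is absurd. So $\Lambda$ is trivial and $\Omega$ is finite.

Lemma \ref{lm:exits} now shows that $\Omega=\{e_0\}$. The segment of an edge adjacent to $e_0$ therefore meets $L$ without being contained in it. So this edge is not collapsed, and is transverse to $e_0$. Since any two edges are joined by a chain of adjacent edges, the lemma follows.
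\end{proof}

\subsection{Proof of Proposition \ref{pr:tutte}}

The corners of a vertex or of a face of $\Gt$, in counterclockwise order, are sent by $p$ to a closed polygonal line. We call it black for a vertex and white for a face. Its sides have positive length. At a corner $c$, the black and the white polygonal lines follow in the same direction the edge for which $c$ is outer. They follow in opposite directions the edge for which $c$ is inner. By Lemma \ref{lm:nondegenerate}, their unoriented angles at $c$ are in $(0,\pi)$ and add up to $\pi$.

Choose equivariantly a corner in each 2-cell of $\Gs$, and triangulate the cell by the diagonals from this corner. Extend $p$ to an equivariant map $\Phi:\St\to\HH$ sending each triangle to the geodesic triangle spanned by the images of its vertices. The induced map from $S$ to $\HH/\rho(\pi_1S)$ has degree one. The triangles of the $Q_e$ have zero area. So the signed areas $A_j$ of the other triangles, taken modulo $\pi_1S$, satisfy
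\begin{equation}\label{eq:area}
\sum_j A_j=2\pi(|E|-|V|-|F|)~.
\end{equation}

Consider one of the polygonal lines, with $n$ vertices and unoriented angles $\beta_1,\dots,\beta_n$. Then
\begin{equation}\label{eq:angles}
\sum_{i=1}^n\beta_i\leq (n-2)\pi-\sum_j|A_j|~,
\end{equation}
where the last sum is over its $n-2$ triangles. Indeed, when no triangle is degenerate, each $\beta_i$ is at most the sum of the angles of the triangles at the same vertex, and the angles of a triangle add up to $\pi-|A_j|$. The general case follows by continuity, since the sides have positive length.

Add the inequalities \eqref{eq:angles} over $V$ and $F$. There are $2|E|$ corners, each contributing $\pi$ to the left-hand side, and the numbers $n$ add up to $4|E|$. We get
$$ \sum_j|A_j|\leq 2\pi(|E|-|V|-|F|)~. $$
Comparing with \eqref{eq:area}, all the $A_j$ are non-negative and all the inequalities \eqref{eq:angles} are equalities.

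This holds for every choice of the corners from which the diagonals are drawn. So each vertex of one of our polygonal lines lies weakly to the left of each of its sides. Since the angles are in $(0,\pi)$, the line runs counterclockwise, side after side, around the boundary of its convex hull, say $m$ times. If $A$ is the area of the convex hull, then $\sum\beta_i=(n-2m)\pi-mA$ and $\sum A_j=mA$. The equality in \eqref{eq:angles} gives $m=1$.

Thus $\Phi$ sends the cell of each vertex and of each face onto a convex polygon, by an orientation-preserving homeomorphism, and it sends each $Q_e$ to a segment. As $\Phi$ is proper and of degree one, almost every point of $\HH$ lies in exactly one polygon. So the polygons tile $\HH$. \qed

\section{The Steinitz type results}\label{sc:steinitz}

\subsection{Proof of Theorem \ref{tm:laws}}\label{ssc:proofB}

Each $\phi_e$ is increasing. So any two solutions satisfy $(\ell_e-\bar\ell_e)(\theta_e-\bar\theta_e)\geq0$ for all $e$, and they coincide by point (1) of Theorem \ref{tm:stoker}.

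We turn to the existence. Let $\rho$ be the holonomy of $h$. Given any $p\in\cX_\rho$ and any edge $e$, there is a unique way to write
$$ d(p(c_1),p(c_4))=\ell_e+\theta_e~,\qquad \theta_e=\phi_e(\ell_e)~. $$
Let $Bp(c_2)$ and $Bp(c_3)$ be the points of $[p(c_1),p(c_4)]$ at distances $\theta_e$ and $\ell_e$ from $p(c_1)$. Each corner is inner for exactly one edge, so this defines a continuous map $B:\cX_\rho\to\cX_\rho$. Its fixed points are the aligned maps with $\theta_e=\phi_e(\ell_e)$, and those are tilings by Proposition \ref{pr:tutte}. It is therefore enough to find a fixed point.

Fix $o\in\cX_\rho$, and let $K$ be the largest distance between the images by $o$ of two corners of the same edge. For $R>0$, the maps $p$ such that $d(p(c),o(c))\leq R$ for all $c$ form a product of closed disks. Let $\Pi_R$ be the retraction of $\cX_\rho$ on this product which moves each $p(c)$ radially towards $o(c)$. By Brouwer's theorem there is $p$ with $p=\Pi_R(Bp)$. Set
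$$ q=Bp~,\qquad N=\max_c d(p(c),o(c))~,\qquad M=\max_e(\ell_e+\theta_e)~. $$
If $N<R$ then $p=q$. So it suffices to bound $N$ independently of $R$. Below, $k_1,k_2,\dots$ are constants which do not depend on $R$.

Since disks are convex, $d(q(c),o(c))\leq N+K$. The definition of $\Pi_R$ then gives, for all $c$,
\begin{equation}\label{eq:retraction}
d(p(c),o(c))\leq d(q(c),o(c))\leq N+K~,\qquad d(p(c),q(c))\leq K~.
\end{equation}

Along a unit speed geodesic, the squared distance to a point $x$ has second derivative at least $2$. So for each edge
$$ 2\ell_e\theta_e\leq d(p(c_1),x)^2+d(p(c_4),x)^2-d(q(c_2),x)^2-d(q(c_3),x)^2~. $$
Take $x=o(c_1)$, and then replace $x$ by $o(c_i)$ in the term involving $c_i$. Each term changes by at most $K(2N+3K)$. After this replacement, the sum over $E$ of the right-hand sides is the sum, over the corners modulo $\pi_1S$, of $d(p(c),o(c))^2-d(q(c),o(c))^2$. This is non-positive by \eqref{eq:retraction}. Hence
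\begin{equation}\label{eq:energy}
\sum_{e\in E}\ell_e\theta_e\leq k_1(1+N)~.
\end{equation}

On the other hand, \eqref{eq:retraction} shows that $p$ sends two corners of the same edge within distance $M+2K$ of each other. Fix two non-commuting elements $\sigma_1,\sigma_2$ of $\pi_1S$, and a finite set of representatives of the corners. Each representative $c$ is joined to $\sigma_ic$ by a fixed chain of edges, so
$$ d\big(p(c),\rho(\sigma_i)p(c)\big)\leq k_2(1+M)~,\qquad i=1,2~. $$
The axes of $\rho(\sigma_1)$ and $\rho(\sigma_2)$ have no common endpoint. So $\max_i d(x,\rho(\sigma_i)x)$ grows at least linearly with $d(x,o(c))$, and
\begin{equation}\label{eq:coercive}
N\leq k_3(1+M)~.
\end{equation}

Let $e$ be an edge with $\ell_e+\theta_e=M$. By \eqref{eq:energy} and \eqref{eq:coercive},
$$ \frac M2\min(\ell_e,\theta_e)\leq\ell_e\theta_e\leq k_4(1+M)~. $$
If $M\geq1$ this bounds one of $\ell_e,\theta_e$, and therefore both, because $\phi_e$ is a homeomorphism of $[0,\infty)$. So $M$ is bounded, and so is $N$. \qed

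\subsection{Proof of Theorem \ref{tm:steinitz}}

Point (1) follows from Lemma \ref{lm:necessary} and Theorem \ref{tm:laws}. Suppose that $\Gamma$ is polyhedral. Theorem \ref{tm:laws}, with $\phi_e(x)=w_ex$, shows that $(h,w)$ is a bijection from $\cR(\Gamma)$ to $\cT\times\R_{>0}^E$. Let $\Psi:\cT\times\R_{>0}^E\to\cX$ be its inverse.

Locally on $\cT$ we can choose holonomy representations depending analytically on $h$. Then $\Psi(h,w)$ is the unique solution of $p=B_{h,w}(p)$, where $B_{h,w}$ is the map of Section \ref{ssc:proofB}. This map divides each segment $[p(c_1),p(c_4)]$ in ratios depending only on $w_e$, so it is analytic in $(h,w,p)$.

At a solution $p$, let $u$ be in the kernel of $\mathrm{Id}-d_pB_{h,w}$. Then $u$ is aligned, with $\dot\theta_e=w_e\dot\ell_e$ for all $e$. So $\sum\dot\ell_e\dot\theta_e\geq0$, and $u=0$ by Lemma \ref{lm:infinitesimal}. The implicit function theorem provides local analytic solutions, which coincide with $\Psi$ by uniqueness. Hence $\Psi$ is analytic.

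Finally, the formula $w_e=d(p(c_1),p(c_2))/d(p(c_1),p(c_3))$, for a fixed orientation of each edge, extends $(h,w)$ analytically to a neighborhood of $\cR(\Gamma)$ in $\cX$. This extension is a left inverse of $\Psi$. So $\Psi$ is an analytic embedding with image $\cR(\Gamma)$, which proves point (2). The last assertion follows since $\cT$ is diffeomorphic to $\R^{6g-6}$. \qed

\subsection{Proof of Theorem \ref{tm:stoker}, point (2)}\label{ssc:proofC}

The map under consideration is analytic, and it is injective by point (1). A vector in the kernel of its differential can be represented by an aligned vector tangent to $\cX_\rho$, with $\dot\ell_e\dot\theta_e=0$ for each edge. It vanishes by Lemma \ref{lm:infinitesimal}. The source and the target both have dimension $6g-6+|E|$ by Theorem \ref{tm:steinitz}, so the inverse function theorem gives the result. \qed

\section{The flip and the Weil--Petersson form}\label{sc:flip}

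\subsection{A formula for the symplectic form}

Let $\langle\cdot,\cdot\rangle$ be the invariant bilinear form on the Lie algebra of Killing fields of $\HH$ for which a unit speed translation along a geodesic has square $1$. A tangent vector to $\cT$ is a cohomology class with coefficients in this Lie algebra. The cup product defines a 2-form $\omega$ on $\cT$, which is a constant multiple of the Weil--Petersson form \cite{Gol}.

Let $h,h':\cR(\Gamma)\to\cT$ give the metric before and after the flip. The flipped tiling can be developed in $\HH$ one tile after the other. Its vertices and its holonomy are thus given by products of translations and rotations, whose parameters are the side lengths and the angles of the tiles. So they depend analytically on the original tiling, and $h'$ is analytic.

\begin{prop}\label{pr:symplectic}
On $\cR(\Gamma)$ we have
$$ h^*\omega-h'^*\omega=2\sum_{e\in E}d\ell_e\wedge d\theta_e~. $$
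\end{prop}

\begin{proof}
Modify $\Gs$ by stretching each corner into a short segment separating its vertex cell from its face cell. The vertices of the new cell decomposition are the pairs $(c,e)$, where $c$ is a corner of the edge $e$. In a tiling, such a pair determines a pointed line, namely the line of $e$ with the point $p(c)$.

Consider a first-order variation of the tiling, and let $\xi(c,e)$ be the Killing field which gives the velocity of this pointed line. For $\sigma\in\pi_1S$,
$$ \xi(\sigma x)=\mathrm{Ad}_{\rho(\sigma)}\xi(x)+\dot\rho(\sigma)\rho(\sigma)^{-1}~. $$
Extend $\xi$ to a piecewise smooth map on $\St$ which satisfies the same relation and is affine along the 1-cells. Then $d\xi$ represents the variation of $h$. For two variations $\xi_1,\xi_2$, Stokes' formula shows that the value of $h^*\omega$ is
$$ \int_S\langle d\xi_1\wedge d\xi_2\rangle=\sum_{P}\int_{\partial P}\langle\xi_1,d\xi_2\rangle~, $$
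the sum being over the 2-cells modulo $\pi_1S$. The same formula, applied to the flipped tiling, computes $h'^*\omega$.

The term of a cell $P$ does not change when constants are added to $\xi_1$ and $\xi_2$, or when both are conjugated by the same isometry. So it only depends on the variations of the pointed lines of $P$ up to orientation-preserving isometries. If $P$ comes from a vertex or a face of $\Gamma$, those pointed lines are given by the sides and the vertices of one tile. The term of $P$ is then the same before and after the flip.

If $P=Q_e$, we can assume that the line of $e$ and the image of $c_1$ do not move. The corners $c_1,c_3,c_4,c_2$, in counterclockwise order, have abscissas
$$ 0~,\ \ell_e~,\ \ell_e+\theta_e~,\ \theta_e\quad\text{before the flip,}\qquad 0~,\ \ell_e~,\ \ell_e-\theta_e~,\ -\theta_e\quad\text{after the flip.} $$
At each of them, $\xi$ is the variation of the abscissa times the unit translation along the line. So the term of $Q_e$ is the value of $d\ell_e\wedge d\theta_e$ before the flip, and its opposite after the flip. The result follows by subtraction.
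\end{proof}

\subsection{Proof of Theorem \ref{tm:flip}}

By definition $\cF_{\Gamma,w}(h)=h'(\Psi(h,w))$, so $\cF_{\Gamma,w}$ is analytic. Exchanging the colors in the flipped tiling gives a right tiling of $(S,\cF_{\Gamma,w}(h))$ with incidence graph $\Gamma^*$ and weights $1/w$. In particular $\Gamma^*$ is polyhedral. This tiling is the only one with those data, by Theorem \ref{tm:steinitz}, and flipping it gives back the metric $h$. So $\cF_{\Gamma^*,1/w}\circ\cF_{\Gamma,w}$ is the identity. Exchanging the roles of $\Gamma$ and $\Gamma^*$ shows that the two maps are inverse diffeomorphisms.

On the submanifold of $\cR(\Gamma)$ where the weights are equal to $w$, we have $d\theta_e=w_e\,d\ell_e$ for all $e$. The right-hand side in Proposition \ref{pr:symplectic} vanishes there, and this means that $\cF_{\Gamma,w}^*\omega=\omega$. \qed

\end{document}
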